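# Nonlinear stability and large time behavior of compressible Couette flow in the whole plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Couette flow of the 2-D isentropic compressible Navier–Stokes equations on $\mathbb R^2$. All earlier nonlinear stability results for this flow at high Reynolds number that we know of require periodicity in the streamwise direction. We remove this requirement and prove global stability under Sobolev perturbations of size $Re^{-5/6}$. We also determine the exact large time behavior. If the excess mass is not zero, the $L^2$ norm of the density perturbation decays exactly like $t^{-7/8}$, and that of the streamwise velocity perturbation exactly like $t^{-3/8}(\log t)^{1/2}$.

First, we extend to all frequencies the anti-derivative cancellation that Huang, Li and Xu found for the zero mode. This gives a Lyapunov function which is uniform as the streamwise frequency tends to zero. Next, the nonlinear terms are controlled by pointwise Fourier majorants and, at high frequency, by an energy estimate. Finally, we show that the shear turns the excess mass into an explicit acoustic diffusion wave.

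## 1. Introduction

The subject of this paper is the system
$$
\partial_t\rho+\operatorname{div}(\rho\mathbf u)=0,\qquad
\rho(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)+\nabla P(\rho)=\mu\Delta\mathbf u+(\nu-\mu)\nabla\operatorname{div}\mathbf u, \tag{1.1}
$$
for $(x,y)\in\mathbb R^2$ and $t\ge0$. The pressure is real analytic on $(0,\infty)$, with $P'>0$ and $P'(1)=1$; an example is $P=\rho^\gamma/\gamma$. The shear viscosity $\mu=Re^{-1}$ is small, and $\mu\le\nu\le c_0\mu$ for a fixed $c_0$. The Couette flow is the steady solution $\rho=1$, $\mathbf u=(y,0)$. We take the Mach number $M$ equal to one. In the plane this is no restriction, since multiplying $x,y,\mathbf u$ by $M$ reduces the general case to (1.1) with viscosities $M^2\mu$ and $M^2\nu$.

For incompressible fluids, Couette flow is spectrally stable at every Reynolds number [20], and the transition threshold problem [21] asks how the admissible size of a perturbation depends on $\mu$. With periodicity in $x$, we refer to [16] in two dimensions and [3] in three. Unbounded directions bring new low-frequency phenomena and have been treated only recently. See [2, 12] for thresholds in the plane, [15] for the large time behavior there, and [6] for $\mathbb T\times\mathbb R^2$.

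For compressible fluids, Kagei [10] proved stability in a layer at small Reynolds and Mach numbers. At high Reynolds number, the linear theory is due to Antonelli, Dolce and Marcati [1] on $\mathbb T\times\mathbb R$, and to Zeng, Zhang and Zi [22] on $\mathbb T\times\mathbb R\times\mathbb T$. Huang, Li and Xu [9] obtained the first nonlinear result, on $\mathbb T\times\mathbb R$, for perturbations of size $\mu^\alpha$ with $\alpha>11/3$. Li, Wang and Zhang [13] improved this to $\alpha=1$, and the three-dimensional problem was studied in [14]. These works separate the average in $x$ from a remainder which decays like $e^{-c\mu^{1/3}t}$. To our knowledge, nonlinear stability in the whole plane has remained open.

We settle this problem here. Writing
$$
\rho=1+\phi,\qquad \mathbf u=(y,0)+\psi,\qquad U=(\phi,\psi),
$$
we prove stability for perturbations of size $\mu^{5/6}$ (Theorem 2.3) and find their asymptotic profile (Theorem 2.4).

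The difficulty lies in the small streamwise frequencies $k$. Their dissipation rate $\mu^{1/3}|k|^{2/3}$ degenerates, while the lift-up effect amplifies $\psi_1$ by a factor $|k|^{-1/2}$. Moreover, a vortical mode emits sound when the shear turns its wave vector through the $k$ axis, and the emitted wave then grows. None of these effects is uniform as $k\to0$.

Our starting point is the cancellation of [9]: for functions independent of $x$, the lift-up term drops out of the equation for $\psi_1-\partial_y^{-1}\phi$. The $y$ derivative of this quantity is minus the potential vorticity $q=\operatorname{curl}\psi+\phi$. We therefore replace it by a regularized anti-derivative of $q$, which makes sense at all frequencies. What remains of $\psi_1$ is an oscillator, and $q$ together with the wave action of this oscillator gives a Lyapunov function. We then propagate a pointwise bound on that function. As in [9], the leading term at large time is a diffusion wave determined by the excess mass, although here it has a quite different form.

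Several other ingredients come from earlier work.

- The conservation of $q$ and the oscillator equation for $\psi_1$ in the linear inviscid problem appear in [4].
- The emission of sound by vortices was found in [5], and a related WKB computation for discs is in [7].
- The viscous correction $q-\mu\operatorname{div}\psi$ is taken from [1].
- Pointwise Fourier majorants go back to [11], and the high-frequency energy is of the type used in [17].
- The exponent $5/6$ occurs in a formal count in [13], where a further loss of $\mu^{1/6}$ is expected. We avoid that loss by using the gradient structure of the nonlinearity.

**Notations.**

- $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. Outside Section 6, $C$ depends only on $P$ and $c_0$.
- $\|\cdot\|$ is the $L^2(\mathbb R^2)$ norm, and $\langle k\rangle=(1+k^2)^{1/2}$.
- $\hat f(\xi)=\int fe^{-i(kx+\zeta y)}dxdy$, where $\xi=(k,\zeta)$. We put $p=|\xi|^2$ and $\eta=\zeta+kt$, and ignore the null set $k=0$.
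- On functions of $(t,\xi)$, a prime denotes $\partial_t-k\partial_\zeta$. This is the derivative along the *characteristics*, on which $k$ and $\eta$ are constant. Along a characteristic, $S(\tau,t)=\mu\int_\tau^tp$.
- $n=130$ and $N=140$. These values are not optimized.

Section 2 introduces the new unknowns and states the results. Sections 3, 4 and 5 treat the linearized system, the nonlinear terms and the high frequencies. Section 6 identifies the asymptotic profile.

## 2. Ansatz and main results

### 2.1 The perturbation system

Let $\mathcal L=\mu\Delta+(\nu-\mu)\nabla\operatorname{div}$, $\omega=\operatorname{curl}\psi=\partial_x\psi_2-\partial_y\psi_1$ and $\psi^\perp=(-\psi_2,\psi_1)$. Then
$$
\begin{cases}
\partial_t\phi+y\partial_x\phi+\operatorname{div}\psi=F_0,\\
\partial_t\psi+y\partial_x\psi+\psi_2\mathbf e_1+\nabla\phi-\mathcal L\psi=F,
\end{cases}\tag{2.1}
$$
where
$$
F_0=-\operatorname{div}(\phi\psi),\qquad F=-\nabla\Big(\frac{|\psi|^2}2+\phi\,h(\phi)\Big)-\omega\psi^\perp-g(\phi)\mathcal L\psi. \tag{2.2}
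$$
Here $g(\phi)=\phi/(1+\phi)$ and $\phi h(\phi)=\int_0^\phi\big(\frac{P'(1+s)}{1+s}-1\big)ds$. Both $g$ and $h$ are analytic and vanish at $0$. The lift-up term cancels in the equation for $q=\omega+\phi$:
$$
\partial_tq+y\partial_xq-\mu\Delta\omega=F_q:=F_0+\operatorname{curl}F=-\operatorname{div}(q\psi)-\operatorname{curl}(g(\phi)\mathcal L\psi). \tag{2.3}
$$

Set $r=\hat\phi$, $v=i\hat\psi$, $d=\xi\cdot v$ and $f=(f_0,f_v)=(\hat F_0,i\hat F)$. Then $\hat q=r+kv_2-\zeta v_1$, and (2.1) becomes
$$
r'=-d+f_0,\qquad v'=\xi r-v_2\mathbf e_1-\mu pv-(\nu-\mu)\xi d+f_v. \tag{2.4}
$$
In particular,
$$
\hat q'=-\mu p(\hat q-r)+\hat F_q,\qquad d'=pr-2kv_2-\nu pd+\xi\cdot f_v. \tag{2.5}
$$

### 2.2 Construction of ansatz

Define
$$
\Lambda=(p^2+k^2)^{1/4},\qquad \kappa=(|k|+k^2)^{1/2},\qquad \theta=\Big(\frac{\kappa^2+\mu\Lambda^3/3}{\Lambda^2}\Big)^{1/4}.
$$
From $\Lambda^2-p=k^2/(\Lambda^2+p)$ and $\Lambda'=-pk\zeta/\Lambda^3$ we get
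$$
\begin{gathered}
\Lambda\approx\kappa+|\zeta|,\qquad \max\{|\xi|,|k|^{1/2}\}\le\Lambda\lesssim1+|\xi|,\\
0\le\Lambda^2-p\le\min\{1,|k|,k^2/\Lambda^2\},\qquad |\Lambda'|\le\min\{|k|,\Lambda^2/2\}.
\end{gathered}\tag{2.6}
$$

Let $\mathcal A=\partial_y\Lambda^{-2}q$. At $k=0$ this is $\psi_1-\partial_y^{-1}\phi$, the combination used in [9]. We take $i\Lambda(\hat\psi_1-\hat{\mathcal A})/\langle k\rangle$ as the first acoustic unknown, and set
$$
X=(X_1,X_2)=\frac1{\langle k\rangle}\Big(\Lambda v_1+\frac\zeta\Lambda\hat q,\ kr-v_2\Big),\qquad \mathcal N=|\hat q|+\theta|X|. \tag{2.7}
$$

**Lemma 2.1.** *Let $e=(\zeta/\Lambda,k)/\langle k\rangle$, $\tilde e=(k,-\zeta/\Lambda)/\langle k\rangle$ and $\varpi=1-|e|^2$. Then $0\le\varpi\Lambda^2\lesssim\min\{1,|k|\}$, $|X|\lesssim|\hat U|$, and*
$$
\begin{gathered}
r=e\cdot X+\varpi\hat q,\qquad v_1=\frac{\langle k\rangle X_1}\Lambda-\frac{\zeta\hat q}{\Lambda^2},\qquad v_2=\frac{k\zeta X_1/\Lambda-X_2}{\langle k\rangle}+k\varpi\hat q,\\
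d=\Lambda\,\tilde e\cdot X+O(|k|/\Lambda)(|X|+|\hat q|).
\end{gathered}\tag{2.8}
$$
*Consequently,*
$$
|r|+|v_2|+|\hat\omega|+\min\{1,\Lambda\}|v_1|+\frac{|d|}\Lambda\lesssim|\hat q|+|X|\lesssim\Big(\frac\Lambda\kappa\Big)^{1/2}\mathcal N. \tag{2.9}
$$

*Proof.* We have
$$
\varpi\Lambda^2=\frac{\Lambda^2-\zeta^2}{\langle k\rangle^2},\qquad \langle k\rangle X_1=\frac{(\Lambda^2-\zeta^2)v_1+\zeta(r+kv_2)}\Lambda,
$$
and $0\le\Lambda^2-\zeta^2\le\kappa^2$. This gives the first two assertions. Solving (2.7) and the definition of $\hat q$ for $(r,v)$ gives the first line of (2.8). Hence
$$
d=\Lambda\tilde e\cdot X+\frac{k(1+p-\Lambda^2)}{\Lambda\langle k\rangle}X_1+k\zeta(\varpi-\Lambda^{-2})\hat q,
$$
which gives the second line. Finally, (2.9) follows from (2.8), $\hat\omega=\hat q-r$ and $\theta\ge(\kappa/\Lambda)^{1/2}$. ∎

The decay will be measured by a weight. Put
$$
T=1+\mu^{1/3}t,\quad T_1=1+\mu t,\quad \ell=\mu^{-1/3}T^{-1/2},\quad Q=\mu^{-1/6}T_1^{1/2},\quad R=\mu^{-2/3},
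$$
$$
a(t,\xi)=1+(T^3k^2+T_1\eta^2)^{1/2},\qquad W(t,\xi)=\min\{a,Q\}+Q|\xi|/R.
$$
The natural weight is $a$. We truncate it at the level $Q$ so that ordinary Sobolev norms suffice at high frequency.

**Lemma 2.2.**

1. *$W$ is subadditive in $\xi$, $\Lambda\lesssim\ell a$, and $a\lesssim W^{13}$.*
2. *$W\gtrsim Q\min\{1,\mu^{1/2}|\xi|\}$. If $|\xi|\le R$, then $W\approx\min\{a,Q\}$.*
3. *If a characteristic stays in $\{|\xi|\le R\}$ during $[\tau,t]$, then $W(t)\lesssim(1+S(\tau,t))^{1/2}W(\tau)$ along it.*

*Proof.* (1) Subadditivity is clear. Since $T_1\ge\mu^{2/3}T$, each of $|k|^{1/2},|k|,|\eta|,t|k|$ is at most $\ell a$. Thus $\Lambda\lesssim\ell a$.

If $a\le Q$, then $a\le W$. Otherwise $W=Q(1+|\xi|/R)$. Since $1+t\le Q^6$ and $R\le Q^4$,
$$
a\lesssim1+(1+t)^{3/2}|\xi|\lesssim Q^{13}(1+|\xi|/R)\le W^{13}.
$$

(2) We have $Q\ell\le\mu^{-1/2}$, so $\mu^{1/2}Q|\xi|\lesssim a$. Both claims follow.

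(3) Along a characteristic, $S(0,t)\approx\mu t(k^2+\eta^2+k^2t^2)$. Hence $a(t)^2\approx1+k^2+\eta^2+S(0,t)$, and $a(t)\lesssim a(\tau)+S(\tau,t)^{1/2}$. If $t\le2\tau$ or $\mu t\le1$, then $Q(t)\lesssim Q(\tau)$ and (2) gives the claim. In the remaining case $k^2+\eta^2\lesssim S(0,t)\approx S(\tau,t)$, so $W(t)^2\lesssim1+S(\tau,t)$. ∎

Finally, we define the acoustic diffusion wave $(\Theta_1,\Theta_2)$ by $\hat\Theta_1=A\cos\Phi$ and $\hat\Theta_2=i\operatorname{sgn}(k)A\sin\Phi$, where
$$
A=2\Gamma(\tfrac34)\,\mathbf 1_{\{0<-\zeta/k<t\}}\frac{|\zeta|^{1/2}}{|k|^{1/4}}\exp\Big(-\frac{\mu|\eta|^3}{3|k|}-\frac{\nu|\zeta|^3}{6|k|}\Big),\qquad \Phi=\frac{\zeta^2}{2|k|}-\frac\pi8. \tag{2.10}
$$

### 2.3 Main results

**Theorem 2.3.** *There are $\mu_0,\varepsilon_0>0$, depending only on $P$ and $c_0$, with the following property. If $0<\mu\le\mu_0$ and*
$$
\varepsilon:=\|U(0)\|_{W^{N,1}(\mathbb R^2)}+\|U(0)\|_{H^N(\mathbb R^2)}\le\varepsilon_0\mu^{5/6},
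$$
*then (2.1) has a unique global solution with $U\in C([0,\infty);H^N)$ and $\psi\in L^2_{\rm loc}([0,\infty);H^{N+1})$. It satisfies*
$$
\begin{aligned}
\|(\phi,\psi_2,\omega)\|&\lesssim\varepsilon\mu^{-1/6}T^{-5/8}T_1^{-1/4}, & \|q\|&\lesssim\varepsilon T^{-3/4}T_1^{-1/4},\\
\|\psi_1\|&\lesssim\varepsilon\mu^{-1/6}T^{-3/8}\log^{1/2}(1+T), & \|U\|_{L^\infty}&\lesssim\varepsilon\mu^{-1/6}T^{-9/8}T_1^{-1/4}.
\end{aligned}\tag{2.11}
$$

**Theorem 2.4.** *For the solution of Theorem 2.3, let $m=\int_{\mathbb R^2}\phi(0)\,dxdy$. As $t\to\infty$,*
$$
\|\phi-m\Theta_1\|+\|\psi_2-m\Theta_2\|=o(t^{-7/8}). \tag{2.12}
$$
*Each of $t^{7/4}\|\phi\|^2$, $t^{7/4}\|\psi_2\|^2$ and $t^{7/4}\|\omega\|^2$ converges to*
$$
\frac{\Gamma(\frac34)^2\Gamma(\frac54)}{2\pi^2}\,m^2\int_0^1\sigma\Big(\frac{2\mu(1-\sigma)^3+\nu\sigma^3}3\Big)^{-5/4}d\sigma, \tag{2.13}
$$
*and*
$$
\lim_{t\to\infty}\frac{t^{3/4}}{\log t}\|\psi_1\|^2=\frac{\Gamma(\frac34)^2\Gamma(\frac14)}{8\pi^2}\Big(\frac3{2\mu}\Big)^{1/4}m^2. \tag{2.14}
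$$

**Remark 2.5.** The decay in (2.11) begins at the enhanced dissipation time $\mu^{-1/3}$. By Theorem 2.4, the large time rates for $\phi,\psi_1,\psi_2,\omega$ in $L^2$ are optimal whenever $m\ne0$. For comparison, the $L^2$ rate around a fluid at rest is $t^{-1/2}$ [8], and the vorticity of incompressible Couette flow in the plane decays like $t^{-1}$ [15].

The exponent $5/6$ is smaller than the exponent $1$ obtained on $\mathbb T\times\mathbb R$ in [13]. However, the domain is different and we use more regularity, so neither result contains the other. We do not prove that $5/6$ is optimal.

Theorem 2.3 rests on the following pointwise bound.

**Theorem 2.6.** *Under the assumptions of Theorem 2.3, the solution is global and $\mathcal N(t,\xi)\lesssim\varepsilon W(t,\xi)^{-n}$.*

*Proof of Theorem 2.3.* By (2.9) and Lemma 2.2(1),
$$
|\hat q|\lesssim\varepsilon a^{-10},\qquad |\hat\phi|+|\hat\psi_2|+|\hat\omega|+|X|+\min\{1,\Lambda\}|\hat\psi_1|\lesssim\varepsilon\Lambda^{1/2}|k|^{-1/4}a^{-10}. \tag{2.15}
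$$
Use $\Lambda\lesssim\ell a$ and integrate in the variables $(T^{3/2}k,T_1^{1/2}\eta)$. This gives the first line of (2.11).

For $\psi_1$ we also need
$$
\int\frac{a^{-20}}{\Lambda|k|^{1/2}}d\xi\lesssim\int\frac{\log(2+|k|^{-1})}{|k|^{1/2}(1+T^{3/2}|k|)^2}dk\lesssim T^{-3/4}\log(1+T).
$$
The $L^\infty$ bound follows from
$$
\int\Lambda^{1/2}|k|^{-1/4}a^{-10}d\xi\lesssim\ell^{1/2}T^{-9/8}T_1^{-1/2},\qquad \int|\zeta|^{-1/2}|k|^{-1/4}a^{-10}d\xi\lesssim T^{-9/8}T_1^{-1/4}.\qquad∎
$$

We turn to Theorem 2.6. In the coordinates $(x-ty,y)$, (2.1) is a hyperbolic–parabolic system whose coefficients are bounded on bounded time intervals. The standard iteration (cf. [17]) gives a unique local solution in the class of Theorem 2.3. It can be continued as long as $\|U\|_{H^N}$ and $\|(1+\phi)^{-1}\|_{L^\infty}$ remain bounded.

The terms in (2.2) are products of two of the functions $\phi,\psi,g(\phi),h(\phi)$, with at most two derivatives. In the corresponding convolutions, the larger frequency is at least $|\xi|/2$. The Cauchy–Schwarz and Moser inequalities therefore give
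$$
|f(\xi)|\le C|\xi|^{2-N}\|U\|\,\|\nabla^NU\|\qquad(|\xi|\ge1), \tag{2.16}
$$
where $C$ depends on the upper and lower bounds of $1+\phi$. Also, $f$ is bounded for $|\xi|\le1$.

By (2.4), $|\hat U|'\le|\hat U|+|f|$. So on compact intervals of existence, $|\hat U|\le C(1+|\xi|)^{2-N}$ and $|(r,v)'|\le C(1+|\xi|)^{4-N}$. Since $|\Lambda'|\le|k|\le\Lambda$ and $N\ge n+5$, the derivative $(W^n\mathcal N)'$ is bounded on such intervals. Hence
$$
\mathcal M(t):=\sup_\xi W^n\mathcal N
$$
is finite and continuous, and $\mathcal M(0)\lesssim\varepsilon$. We work under the a priori assumption
$$
\sup_{0\le t\le t_*}\mathcal M(t)\le E,\qquad \varepsilon\le E\le\mu^{5/6}. \tag{2.17}
$$

**Proposition 2.7 (A priori estimates).** *There are $\mu_0>0$ and $C_*\ge1$ such that, for $\mu\le\mu_0$, (2.17) implies*
$$
\mathcal M(t)\le C_*\big(\varepsilon+\mu E+\mu^{-5/6}E^2\big),\qquad \|\phi(t)\|_{L^\infty}\le\tfrac12,\qquad 0\le t\le t_*.
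$$
*Moreover, $\|U(t)\|_{H^N}$ is bounded independently of $t_*$.*

We may assume $\mathcal M(0)\le C_*\varepsilon$. Take $E=6C_*\varepsilon$, $\mu_0\le(6C_*)^{-1}$ and $\varepsilon_0=(6C_*)^{-2}$. Then Proposition 2.7 gives $\mathcal M\le E/2$, and Theorem 2.6 follows by continuity. Sections 3–5 prove the proposition, with $\mu_0$ decreased whenever necessary.

## 3. Estimates on the linearized system

Throughout this section $|\xi|\le R$. Then
$$
\mu\Lambda\lesssim\mu^{1/3},\qquad (\mu\Lambda)^{1/4}\lesssim\theta\lesssim1. \tag{3.1}
$$
The coefficients of (2.4) are real, so the real and imaginary parts of a solution can be treated separately. For a real solution, define
$$
z=X_1+iX_2,\qquad e_*=\frac{k-i\zeta/\Lambda}{\langle k\rangle},\qquad \sigma=\frac{\Lambda'}{2\Lambda}-\frac{\nu\Lambda^2e_*^2}2,
$$
$$
w=z+\frac{i\sigma}{2\Lambda}\bar z,\qquad \tilde q=\hat q-\mu d,\qquad Z=|\tilde q|+\theta|w|.
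$$
The errors will be expressed through
$$
J=|k|\kappa^{1/2}\Lambda^{-3/2}+|k|\mu^{3/4}\Lambda^{-1/4},\qquad \mathcal R=|\hat F_q|+\theta|f|.
$$

**Lemma 3.1.** *We have $Z\approx\mathcal N$,*
$$
|w-z|\lesssim(|k|\Lambda^{-2}+\mu\Lambda)|z|,\qquad |\tilde q-\hat q|\lesssim(\mu\Lambda)^{3/4}\mathcal N, \tag{3.2}
$$
*and*
$$
|\tilde q'+\mu p\tilde q|+\theta\Big|w'+\Big(i\Lambda-\frac{\Lambda'}{2\Lambda}+\frac{\nu p}2\Big)w\Big|\lesssim\big(J+(\mu\Lambda)^{1/4}\mu p\big)Z+\mathcal R. \tag{3.3}
$$

*Proof.* Put $c=i\sigma/(2\Lambda)$. By (2.6) and (3.1), $|c|\le\frac18+C\mu^{1/3}\le\frac14$, and $|c|\lesssim|k|\Lambda^{-2}+\mu\Lambda$. By (2.9) and (3.1), $\mu|d|\lesssim\mu\Lambda\theta^{-1}\mathcal N\lesssim(\mu\Lambda)^{3/4}\mathcal N$. This proves (3.2) and $Z\approx\mathcal N$.

**Estimate on $\tilde q$.** From (2.5),
$$
\tilde q'+\mu p\tilde q=2\mu kv_2+\mu(\nu-\mu)pd+\hat F_q-\mu\xi\cdot f_v.
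$$
The first term on the right is $O(\mu|k|\theta^{-1}Z)=O(JZ)$. The second is $O((\mu\Lambda)^{3/4}\mu pZ)$. The last two are $O(\mathcal R)$, since $\mu|\xi|\lesssim\theta$.

**The equation for $X$.** Without viscosity and forcing, (2.4) gives
$$
\hat q'=0,\qquad v_1'=kr-v_2,\qquad (kr-v_2)'=-pv_1-\zeta\hat q. \tag{3.4}
$$
By (2.6), (2.8) and $|(\zeta/\Lambda^2)'|\lesssim|k|/\Lambda^2$, the corresponding contributions to $X'$ are
$$
X_1'=\Lambda X_2+\frac{\Lambda'}\Lambda X_1+O\Big(\frac{|k|}\Lambda\Big)|\hat q|,\qquad X_2'=-\Lambda X_1+O\Big(\frac{k^2}{\Lambda^3}\Big)|X|+O\Big(\frac{|k|}\Lambda\Big)|\hat q|.
$$

The viscous terms in (2.4) can be written as
$$
-\mu p(r,v)+\mu pr(1,0,0)-(\nu-\mu)d(0,\xi).
$$
The linear map $(r,v)\mapsto X$ sends $(1,0,0)$ to $e$ and $(0,\xi)$ to $\Lambda\tilde e$. Also $(e\cdot X)e+(\tilde e\cdot X)\tilde e=(1-\varpi)X$. By Lemma 2.1, the viscous contribution to $X'$ is therefore
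$$
-\mu pX+\mu pr\,e-(\nu-\mu)\Lambda d\,\tilde e=-\nu\Lambda^2(\tilde e\cdot X)\tilde e+O(\mu|k|)(|X|+|\hat q|).
$$
The forcing contributes $O(|f|)$.

In complex notation, $(\tilde e\cdot X)\tilde e$ equals $\frac12((1-\varpi)z+e_*^2\bar z)$. Hence, with $\gamma=\Lambda'/(2\Lambda)-\nu p/2$,
$$
z'=(-i\Lambda+\gamma)z+\sigma\bar z+O(k^2\Lambda^{-3}+\mu|k|)|z|+O(|k|/\Lambda)|\hat q|+O(|f|).
$$

**Estimate on $w$.** The choice of $c$ gives $\sigma+2i\Lambda c=0$, which removes the term $\sigma\bar z$ from the equation for $w=z+c\bar z$. The new terms are $c'\bar z$ and $c\bar\sigma z$. Differentiating $\Lambda'/\Lambda^2=-pk\zeta/\Lambda^5$ and using $|e_*'|\lesssim|k|/\Lambda$, we find
$$
|c'|\lesssim k^2\Lambda^{-3}+\mu|k|,\qquad |c\sigma|\lesssim k^2\Lambda^{-3}+\mu^2\Lambda^3.
$$
Thus
$$
\theta|w'+(i\Lambda-\gamma)w|\lesssim\big(k^2\Lambda^{-3}+\mu|k|+\mu^2\Lambda^3+\theta|k|/\Lambda\big)Z+\theta|f|.
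$$

We have $k^2\Lambda^{-3}+\mu|k|\lesssim J$. If $\mu\Lambda^3\le\kappa^2$, then $\theta|k|/\Lambda\lesssim J$. Otherwise $|k|\le\mu\Lambda^3$, and $\theta|k|/\Lambda\lesssim(\mu\Lambda)^{1/4}\mu\Lambda^2$. Since $\mu^2\Lambda^3\lesssim(\mu\Lambda)^{1/4}\mu\Lambda^2$ and $\mu\Lambda^2\le\mu p+\mu|k|$, (3.3) follows. ∎

**Lemma 3.2.** *If a characteristic stays in $\{|\xi|\le R\}$ during $[t_0,t]$, then*
$$
\mathcal N(t)\lesssim e^{-S(t_0,t)/8}\mathcal N(t_0)+\int_{t_0}^te^{-S(\tau,t)/8}\mathcal R(\tau)\,d\tau.
$$

*Proof.* The definition of $\theta$ gives
$$
\Big|\frac{\theta'}\theta+\frac{\Lambda'}{2\Lambda}\Big|=\frac{\mu\Lambda^2|\Lambda'|}{4(\kappa^2+\mu\Lambda^3/3)}\le\frac{\mu p+\mu|k|}4.
$$
Together with (3.3), (3.1) and $\nu\ge\mu$, this yields
$$
Z'\le(-\mu p/8+CJ)Z+C\mathcal R.
$$
Since $|k|\,d\tau=|d\zeta|$, we have
$$
\int_{t_0}^tJ\,d\tau\lesssim\int_{\mathbb R}\frac{\kappa^{1/2}\,d\zeta}{(\kappa+|\zeta|)^{3/2}}+\mu^{3/4}\int_{-R}^R|\zeta|^{-1/4}d\zeta\lesssim1.
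$$
Grönwall's inequality completes the proof. ∎

## 4. Estimates on nonlinear terms

We assume (2.17) in this section and the next. By (2.9),
$$
|\hat U|\lesssim EB,\qquad |\hat\omega|\lesssim E\min\{1,|\xi|\}B,\qquad |\hat q|\le EW^{-n}, \tag{4.1}
$$
where $B=\kappa^{-1/2}(\Lambda^{1/2}+\Lambda^{-1/2})W^{-n}$. Since $\Lambda^{-1/2}\le|\zeta|^{-2/5}|k|^{-1/20}$,
$$
1\lesssim\frac{\langle k\rangle^{1/2}W^nB}{(1+|\xi|)^{1/2}}\lesssim b(\xi):=(1+|k|^{-3/10})(1+|\zeta|^{-2/5}). \tag{4.2}
$$

### 4.1 Convolution estimates

Put $\lambda=|\xi|+\ell$ and $\Pi=(1+\lambda)^{1/2}(1+\ell)^{1/2}T^{-3/5}$.

**Lemma 4.1.** *Write $\xi=\xi_1+\xi_2$, and let $(\chi,\chi_0)$ be one of the pairs*
$$
(1,1),\qquad(\min\{1,|\xi_1|\},\min\{1,\lambda\}),\qquad(|\xi_2|^2,\lambda^2),\qquad(|\xi_1||\xi_2|^2,\ell\lambda^2).
$$
*Then*
$$
\int\chi\,B(\xi_1)B(\xi_2)\,d\xi_1\lesssim\chi_0\langle k\rangle^{-1/2}\Pi\,W^{-n},\qquad B*W^{-n}\lesssim(1+\lambda)^{1/2}T^{-3/5}W^{-n}.
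$$

*Proof.* We have $a^{-4}\lesssim(1+T^{3/2}|k|)^{-2}(1+|\eta|)^{-2}$. Integrating first in the second coordinate, we get, uniformly in $\xi$,
$$
\int b(\xi-\xi_1)^2a(\xi_1)^{-4}d\xi_1\lesssim\int\frac{1+|k-k_1|^{-3/5}}{(1+T^{3/2}|k_1|)^2}\,dk_1\lesssim T^{-3/5}.
$$
The Cauchy–Schwarz inequality then gives
$$
\int b(\xi-\xi_1)b(\xi_1)a(\xi_1)^{-4}d\xi_1\lesssim T^{-3/5}. \tag{4.3}
$$

Let $\xi_-$ be whichever of $\xi_1,\xi_2$ has the smaller value of $W$, and let $\xi_+$ be the other. Put $a_-=a(\xi_-)$. By Lemma 2.2(1),
$$
W(\xi_+)^{-n}\lesssim W(\xi)^{-n},\qquad W(\xi_-)^{-n}\lesssim a_-^{-10},\qquad |\xi_-|\lesssim\ell a_-,\qquad |\xi_+|\lesssim\lambda a_-.
$$
In all four cases $\chi\lesssim\chi_0a_-^3$. Using (4.2) and $\langle k\rangle\lesssim\langle k_1\rangle\langle k_2\rangle$, we bound the first integrand by
$$
C\chi_0\langle k\rangle^{-1/2}(1+\lambda)^{1/2}(1+\ell)^{1/2}W(\xi)^{-n}\,b(\xi_+)b(\xi_-)a_-^{-6}.
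$$
Now apply (4.3). In the second convolution only one factor $(1+|\xi_j|)^{1/2}$ occurs, and it is $O((1+\lambda)^{1/2}a_-^{1/2})$. Since $b\ge1$, (4.3) applies again. ∎

We record two consequences. First, (4.1), (4.2) and $|\xi|\lesssim\ell a$ give
$$
\|U\|+\|U\|_{L^\infty}+\mu^{1/3}\|\nabla U\|_{L^\infty}\lesssim E\mu^{-1/6}\le\mu^{2/3}. \tag{4.4}
$$
Second, $\Pi\lesssim\mu^{-1/3}(1+|\xi|)^{1/2}$, so the lower bound in (4.2) gives $B*B\lesssim\mu^{-1/3}B$. Since $E\mu^{-1/3}\le\mu^{1/2}$ is small, we can sum the power series of $g$ and $h$ to obtain
$$
|\widehat{g(\phi)}|+|\widehat{h(\phi)}|\lesssim EB. \tag{4.5}
$$

### 4.2 Estimate on $\mathcal R$

**Lemma 4.2.** *For $|\xi|\le R$,*
$$
\mathcal R\lesssim E^2\mu^{-5/6}\big(\mu p+\mu^{1/3}T^{-11/10}\big)W^{-n}.
$$

*Proof.* Let $\bar\lambda=\mu^{1/3}\lambda=\mu^{1/3}|\xi|+T^{-1/2}$. Then
$$
\bar\lambda\lesssim\mu^{-1/3},\qquad 1+\ell\lesssim\mu^{-1/3},\qquad 1+\lambda\le\mu^{-1/3}(1+\bar\lambda).
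$$
Young's inequality gives $\bar\lambda(1+\bar\lambda)T^{-3/5}\lesssim\mu^{2/3}p+T^{-11/10}$. It therefore suffices to prove
$$
\mathcal R\lesssim\mu^{-1/2}\bar\lambda(1+\bar\lambda)\cdot E^2T^{-3/5}W^{-n}.
$$
We apply (4.1), (4.5) and Lemma 4.1 to each term of (2.2) and (2.3), and omit the common factor $E^2T^{-3/5}W^{-n}$.

(a) The terms $\operatorname{div}(\phi\psi)$ and $\nabla(|\psi|^2/2+\phi h(\phi))$ enter $\mathcal R$ with the factor $\theta$. Note that
$$
\theta\langle k\rangle^{-1/2}\lesssim(1+|\xi|)^{-1/2}+\mu^{1/4}(1+|\xi|)^{1/4},\qquad |\xi|\Big(\frac{1+\lambda}{1+|\xi|}\Big)^{1/2}\le\lambda.
$$
Their contribution is thus bounded by
$$
\theta\langle k\rangle^{-1/2}|\xi|(1+\lambda)^{1/2}(1+\ell)^{1/2}\lesssim\lambda(1+\ell)^{1/2}\big(1+\mu^{1/4}(1+\lambda)^{3/4}\big)\lesssim\mu^{-1/2}\bar\lambda(1+\bar\lambda)^{3/4}.
$$

(b) The term $\omega\psi^\perp$ contributes $\min\{1,\lambda\}(1+\lambda)\lesssim\lambda=\mu^{-1/3}\bar\lambda$.

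(c) The term $g(\phi)\mathcal L\psi$ contributes
$$
\mu\lambda^2(1+\lambda)^{1/2}(1+\ell)^{1/2}\lesssim\bar\lambda^2(1+\bar\lambda)^{1/2}\lesssim\mu^{-1/6}\bar\lambda^2.
$$

(d) The term $\operatorname{div}(q\psi)$ contributes $|\xi|(1+\lambda)^{1/2}\lesssim\mu^{-1/2}\bar\lambda(1+\bar\lambda)^{1/2}$.

(e) Finally,
$$
\operatorname{curl}(g(\phi)\mathcal L\psi)=\mu g(\phi)\Delta\omega+\nabla^\perp g(\phi)\cdot\mathcal L\psi.
$$
The first term is bounded as in (c), because $|\hat\omega|\lesssim EB$. By the fourth case of Lemma 4.1, the second is bounded by $\ell$ times the bound in (c), hence by $C\mu^{-1/2}\bar\lambda^2$. ∎

## 5. Estimates on higher-order derivatives

Let $K=4N+10$ and $R_0=(3K/\mu)^{1/2}$, so that $R_0\le R$ for small $\mu$. Define
$$
\mathcal E=|\hat U|^2-\frac{K\operatorname{Re}(r\bar d)}{p+K^2},\qquad\text{so that}\qquad\tfrac34|\hat U|^2\le\mathcal E\le\tfrac54|\hat U|^2.
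$$

**Lemma 5.1.** *For $0\le j\le N$ and all $\xi$,*
$$
(p^j\mathcal E)'+p^j(\mathcal E+\mu p|v|^2)\le C\mathbf 1_{\{|\xi|\le R_0\}}p^j|\hat U|^2+p^j\Big(2\operatorname{Re}\big((r,v)\cdot\bar f\big)+C\frac{|\hat U||f|}{|\xi|}\Big).
$$

*Proof.* The terms containing $f$ are bounded directly, so we set $f=0$. By (2.4), (2.5) and $|p'|\le p$,
$$
\mathcal E'\le|\hat U|^2-2\mu p|v|^2-\frac{Kp|r|^2}{p+K^2}+K|v|^2+K\nu|\xi||r||v|+\tfrac32|r||v|.
$$
For small $\mu$, we have $K\nu|\xi||r||v|\le\frac12\mu p|v|^2+|r|^2$. If $|\xi|\ge R_0$, then $\mu p\ge3K$ and $p\ge K^2$, so
$$
\mathcal E'\le(3-K/2)|\hat U|^2-\mu p|v|^2.
$$
If $|\xi|\le R_0$, the same inequality holds with a constant $C$ in place of $3-K/2$. The lemma follows from $|(p^j)'|\le Np^j$ and the choice of $K$. ∎

**Lemma 5.2.** *Under (2.17),*
$$
\|\nabla^NU\|\lesssim EQ^{-n}R_0^{N+2},\qquad \sup_{|\xi|\ge R}W^n\mathcal N\lesssim\mu E.
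$$

*Proof.* **Estimate in $L^2$.** Integrate Lemma 5.1, with $j=N$, over $\xi$, and put $\mathcal H=\int p^N\mathcal E\,d\xi\approx\|\nabla^NU\|^2$. The Moser product and commutator inequalities, with (4.4), give
$$
\begin{aligned}
\|\nabla^{N-1}(F_0,F)\|&\lesssim\|U\|_{L^\infty}\|\nabla^NU\|+\mu\|\phi\|_{L^\infty}\|\nabla^{N+1}\psi\|+\mu\|\nabla\psi\|_{L^\infty}\|\nabla^N\phi\|\\
&\lesssim\mu^{2/3}\big(\|\nabla^NU\|+\mu\|\nabla^{N+1}\psi\|\big),\\
\Big|\int\nabla^N\phi\cdot\nabla^NF_0\Big|&\lesssim\|\nabla U\|_{L^\infty}\|\nabla^NU\|^2+\|\phi\|_{L^\infty}\|\nabla^N\phi\|\|\nabla^{N+1}\psi\|.
\end{aligned}
$$
In the last line, the term $\psi\cdot\nabla\nabla^N\phi$ has been integrated by parts. Also
$$
\Big|\int\nabla^N\psi\cdot\nabla^NF\Big|\lesssim\|\nabla^{N+1}\psi\|\|\nabla^{N-1}F\|.
$$
All terms containing $f$ are therefore $O(\mu^{1/6})(\|\nabla^NU\|^2+\mu\|\nabla^{N+1}\psi\|^2)$, and can be absorbed.

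For $|\xi|\le R_0$, Lemma 2.2(2) gives $|\xi|^NW^{-n}\lesssim Q^{-n}R_0^N$. Hence, by (4.1) and (4.2),
$$
\frac{d\mathcal H}{dt}+\frac{\mathcal H}2\lesssim\int_{|\xi|\le R_0}p^N|\hat U|^2d\xi\lesssim E^2Q^{-2n}R_0^{2N+3}.
$$
The logarithmic growth rate of $Q^{2n}$ is at most $n\mu\le\frac14$, and $\varepsilon Q(0)^n\lesssim ER_0^N$. The first estimate follows.

**Pointwise estimate.** Let $V=(p^{N-2}\mathcal E)^{1/2}$. While a characteristic lies in $\{|\xi|\ge R_0\}$, Lemma 5.1, (2.16) and (4.4) give
$$
V'+V/2\lesssim|\xi|^{N-2}|f|\lesssim EQ^{-n}R_0^{N+2}.
$$
Such a time interval starts either at $t=0$ or on $|\xi|=R_0$. In the first case $V\lesssim\varepsilon$ initially. In the second, (2.9), (3.1) and Lemma 2.2(2) give
$$
|\hat U|\lesssim\theta^{-1}\mathcal N\lesssim\mu^{-1/4}EQ^{-n}
$$
at the starting point. In both cases we obtain
$$
|\hat U|\lesssim EQ^{-n}R_0^{N+2}|\xi|^{2-N}\qquad(|\xi|\ge R_0).
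$$
For $|\xi|\ge R$, we have $W\lesssim Q|\xi|/R$ and $\mathcal N\lesssim|\xi||\hat U|$. Since $N\ge n+3$,
$$
W^n\mathcal N\lesssim ER_0^{N+2}R^{3-N}\lesssim E\mu^{N/6-3}\le\mu E.\qquad∎
$$

*Proof of Proposition 2.7.* The bounds on $\|\phi\|_{L^\infty}$ and $\|U\|_{H^N}$ follow from (4.4) and Lemma 5.2. That lemma also bounds $W^n\mathcal N$ for $|\xi|\ge R$.

Let $|\xi|<R$, and follow the characteristic through $(t,\xi)$ backwards. Let $t_0$ be the time at which it reaches $|\xi|=R$, or $t_0=0$ if it does not. In either case $W^n\mathcal N\lesssim\varepsilon+\mu E$ at time $t_0$. By Lemma 2.2(3),
$$
W(t)^ne^{-S(\tau,t)/16}\lesssim W(\tau)^n\qquad(t_0\le\tau\le t).
$$
Lemmas 3.2 and 4.2 now give
$$
W^n\mathcal N\lesssim\varepsilon+\mu E+E^2\mu^{-5/6}\int_{t_0}^te^{-S(\tau,t)/16}\big(\mu p+\mu^{1/3}T^{-11/10}\big)d\tau.
$$
The integral is at most $16+10$. ∎

## 6. Large time behavior

We now prove Theorem 2.4. The viscosities and the solution are fixed, and constants may depend on them.

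### 6.1 Emission of sound

**Lemma 6.1.** *The equation $\ddot Y+s^2Y=s$ has a solution $Y_*(s)$ such that*
$$
|s|^{1/2}Y_*+i|s|^{-1/2}\dot Y_*=\begin{cases}o(1),&s\to-\infty,\\ -2\Gamma(\frac34)e^{-i(s^2/2-\pi/8)}+o(1),&s\to+\infty.\end{cases}
$$
*For solutions of the homogeneous equation, the values of $|s|^{1/2}|Y|+|s|^{-1/2}|\dot Y|$ at $s=L$ and $s=-L$ are comparable, uniformly in $L\ge1$.*

*Proof.* The even and odd homogeneous solutions with $Y_e(0)=\dot Y_o(0)=1$ are given for $s>0$ by
$$
Y_e=2^{-1/2}\Gamma(\tfrac34)s^{1/2}J_{-1/4}(s^2/2),\qquad Y_o=2^{1/2}\Gamma(\tfrac54)s^{1/2}J_{1/4}(s^2/2).
$$
We use two standard facts about Bessel functions [18, §10.17 and (10.22.43)]:
$$
J_\beta(x)=\Big(\frac2{\pi x}\Big)^{1/2}\cos\Big(x-\frac{\beta\pi}2-\frac\pi4\Big)+O(x^{-3/2}),\qquad \int_0^\infty x^{1/4}J_{1/4}(x)\,dx=\frac{2^{1/4}\Gamma(\frac34)}{\sqrt\pi}.
$$
The expansion may be differentiated. Thus $Y_e,Y_o=O(|s|^{-1/2})$, and their derivatives are $O(|s|^{1/2})$. Their Wronskian is one, which proves the last assertion.

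The following improper integrals converge, and
$$
\int_{\mathbb R}sY_e\,ds=0,\qquad \int_{\mathbb R}sY_o\,ds=\sqrt{2\pi}.
$$
Take
$$
Y_*(s)=Y_o(s)\int_{-\infty}^s\sigma Y_e(\sigma)\,d\sigma-Y_e(s)\int_{-\infty}^s\sigma Y_o(\sigma)\,d\sigma.
$$
It has the required behavior at $-\infty$. At $+\infty$ it agrees to leading order with
$$
-\sqrt{2\pi}\,Y_e=-2\Gamma(\tfrac34)s^{-1/2}\cos(s^2/2-\pi/8)+o(s^{-1/2}),
$$
and the same holds for the derivatives. ∎

**Lemma 6.2.** *Let $t\to\infty$, and let $\xi=\xi(t)$ satisfy*
$$
t^{3/2}k\to\bar k\ne0,\qquad t^{1/2}\eta\to\bar\eta\ne0,\qquad s_*:=|\zeta||k|^{-1/2}\to\infty.
$$
*Then*
$$
s_*^{-1/2}\big|X(t,\xi)+m\operatorname{sgn}(k)A(t,\xi)(\cos\Phi,-\sin\Phi)\big|\to0.
$$

*Proof.* We follow the characteristic through $(t,\xi)$ for $0\le\tau\le t$. On it, $\Lambda\lesssim t^{-1/2}$, $\mathcal N\lesssim1$, and
$$
\theta\approx\theta_0:=|k|^{1/4}\Lambda^{-1/2}.
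$$
At $\tau=0$ we have $\hat q\to m$ and $\theta|X|\to0$. We treat the real part of $(r,v)$. The imaginary part is handled in the same way, with $m$ replaced by $0$.

**Step 1: the forcing.** For $|\xi|\le1$, Lemma 4.1 gives
$$
|f|\lesssim\big(|\xi|+(1+\tau)^{-1/2}\big)(1+\tau)^{-3/5},\qquad |\hat F_q|\lesssim|\xi|(1+\tau)^{-3/5}.
$$
For the second bound we use that both terms of $F_q$ in (2.3) are derivatives. For each fixed $\tau$, $\theta\to0$ because $\bar\eta\ne0$. By dominated convergence,
$$
\int_0^t\mathcal R\,d\tau\lesssim t^{-1/10}+\int_0^t\theta\,(1+\tau)^{-11/10}d\tau\to0. \tag{6.1}
$$

**Step 2: outside the critical layer.** Put $s=|k|^{1/2}(\tau-\eta/k)$, so that $\zeta(\tau)=-\operatorname{sgn}(k)|k|^{1/2}s$. Fix a large $L$. We write $\delta$ for any quantity with $\lim_{L\to\infty}\limsup_{t\to\infty}|\delta|=0$.

The integral of $J+(\mu\Lambda)^{1/4}\mu p$ over the times with $|s|\ge L$ is $O(L^{-1/2})+o(1)$. By (3.3) and (6.1), on those times
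$$
\tilde q'=-\mu p\tilde q,\qquad (\theta_0w)'=-(i\Lambda+\nu p/2)\,\theta_0w, \tag{6.2}
$$
up to errors whose integral is $\delta$. By (3.2), $\tilde q=\hat q+\delta$ and $\theta_0w=\theta_0z+\delta$ there.

If $\eta/k\notin(0,t)$, then $A=0$ and, for large $t$, $|s|\ge L$ throughout. So $\theta_0z(t)=\delta$, which is the claim. If $\eta/k\in(0,t)$, the characteristic crosses the whole layer $|s|\le L$. At $s=-L$, (6.2) gives
$$
\hat q=q_c+\delta,\qquad L^{-1/2}z=\delta,\qquad\text{where}\quad q_c:=m\exp\big(-\mu|\eta|^3/(3|k|)\big). \tag{6.3}
$$

**Step 3: inside the layer.** Let $Y=\operatorname{sgn}(k)|k|^{1/2}v_1$ and $Y_1=\operatorname{sgn}(k)(kr-v_2)$. For fixed $L$ and $|s|\le L$, we have $\theta\approx1$. So $Y,Y_1,r,v_2,\hat q$ are bounded, and $d=O(|k|^{1/2})$. By (3.4),
$$
\frac{d\hat q}{ds}=0,\qquad \frac{dY}{ds}=Y_1,\qquad \frac{dY_1}{ds}=-s^2Y+s\hat q,
$$
up to errors tending to zero in $L^1(-L,L)$. Indeed, $p/|k|=s^2+|k|$, the viscous terms are $O(|k|^{1/2})$, and the forcing is controlled by (6.1). Moreover,
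$$
\operatorname{sgn}(k)z=(1+s^4)^{1/4}Y-s(1+s^4)^{-1/4}\hat q+iY_1+o(1).
$$
By (6.3) and Lemma 6.1, $(Y,Y_1)$ differs from $q_c(Y_*,\dot Y_*)$ at $s=-L$ by $\delta$ in the norm $L^{1/2}|Y|+L^{-1/2}|Y_1|$. By continuous dependence and the last assertion of that lemma, the same is true at $s=L$. Hence, at $s=L$,
$$
\theta_0w=-2\Gamma(\tfrac34)\operatorname{sgn}(k)\,q_c\,e^{-i(L^2/2-\pi/8)}+\delta.
$$

**Step 4: after the layer.** We have $0\le\Lambda-|\zeta|\le k^2|\zeta|^{-3}+k^2|\zeta|^{-1}$. Integrating from $s=L$ to $s=s_*$ therefore gives
$$
\int\Lambda\,d\tau=\frac{s_*^2-L^2}2+\delta,\qquad \frac\nu2\int p\,d\tau=\frac{\nu|\zeta(t)|^3}{6|k|}+\delta.
$$
By (6.2),
$$
s_*^{-1/2}z(t)=-m\operatorname{sgn}(k)\,s_*^{-1/2}Ae^{-i\Phi}+\delta.
$$
Letting $t\to\infty$ and then $L\to\infty$ proves the lemma. ∎

### 6.2 Proof of Theorem 2.4

**Estimates on $\phi$, $\psi_2$ and $\omega$.** Put $k=t^{-3/2}\bar k$ and $\eta=t^{-1/2}\bar\eta$, so that $d\xi=t^{-2}d\bar k\,d\bar\eta$. For almost every fixed $(\bar k,\bar\eta)$, Lemma 6.2 applies with $s_*=t^{1/4}|\bar\eta-\bar k||\bar k|^{-1/2}$. By (2.8) and the boundedness of $\hat q$,
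$$
t^{-1/8}\big(|\hat\phi-m\hat\Theta_1|+|\hat\psi_2-m\hat\Theta_2|\big)\to0.
$$
By (2.15),
$$
t^{-1/8}(|\hat\phi|+|\hat\psi_2|)\lesssim|\bar k|^{-1/4}(1+|\bar k|+|\bar\eta|)^{-9}.
$$
Also, $t^{-1/8}A$ is a fixed square integrable function of $(\bar k,\bar\eta)$. Dominated convergence gives (2.12).

Let $D(\sigma)=(2\mu(1-\sigma)^3+\nu\sigma^3)/3$. The substitution $\zeta=-\sigma kt$ yields
$$
\int A^2d\xi=4\Gamma(\tfrac34)^2t^2\int_0^1\!\!\int_{\mathbb R}\sigma|k|^{3/2}e^{-k^2t^3D}\,dk\,d\sigma=4\Gamma(\tfrac34)^2\Gamma(\tfrac54)\,t^{-7/4}\int_0^1\sigma D^{-5/4}d\sigma.
$$
The phase is $\Phi=t^{1/2}(\bar\eta-\bar k)^2/(2|\bar k|)-\pi/8$. By the Riemann–Lebesgue lemma, $\cos^2\Phi$ and $\sin^2\Phi$ may both be replaced by $\frac12$ in the limit. Plancherel's identity now gives (2.13) for $\phi$ and $\psi_2$. It also holds for $\omega=q-\phi$, since $\|q\|=O(t^{-1})$.

**Estimate on $\psi_1$.** We use the formula for $v_1$ in (2.8). Its second term satisfies
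$$
\int\frac{|\hat q|^2}{\Lambda^2}d\xi\lesssim\int\frac{dk\,d\zeta}{(|k|+\zeta^2)(1+t^{3/2}|k|)^2}\lesssim t^{-3/4}.
$$
For the first term, write $k=t^{-3/2}\bar k$ and $|\zeta|=|k|^{1/2}s$, separately for each sign of $\zeta$. By (2.15),
$$
\frac{\langle k\rangle^2|X_1|^2}{\Lambda^2}\,d\xi\lesssim t^{-3/4}\frac{d\bar k\,ds}{|\bar k|^{1/2}(1+s)\big(1+|\bar k|+|\bar k|^{1/2}st^{-1/4}\big)^{18}}. \tag{6.4}
$$
The ranges $s\le1$ and $s\ge t^{1/4}$ therefore contribute $O(t^{-3/4})$.

In the remaining range put $s=t^\beta$ with $0<\beta<\frac14$, so that $ds/s=\log t\,d\beta$. For fixed $\beta$ and $\bar k\ne0$, we have $t^{1/2}\eta\to\bar k$ and $\Lambda^2/(|k|s^2)\to1$. Lemma 6.2 gives
$$
\frac{|X_1|^2}s-4\Gamma(\tfrac34)^2m^2e^{-2\mu\bar k^2/3}\cos^2\Big(\frac{s^2}2-\frac\pi8\Big)\mathbf 1_{\{k\zeta<0\}}\to0.
$$
By (6.4), dominated convergence applies in the variables $(\bar k,\beta)$. Finally,
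$$
\int_1^{t^{1/4}}\cos^2\Big(\frac{s^2}2-\frac\pi8\Big)\frac{ds}s=\frac{\log t}8+O(1),\qquad \int_{\mathbb R}\frac{e^{-2\mu\bar k^2/3}}{|\bar k|^{1/2}}d\bar k=\Gamma(\tfrac14)\Big(\frac3{2\mu}\Big)^{1/4}.
$$
Multiplying these two integrals by $4\Gamma(\frac34)^2m^2(2\pi)^{-2}t^{-3/4}$ gives (2.14). ∎
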